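\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\G}{\mathcal G}
\newcommand{\E}{\mathcal E}
\newcommand{\N}{\mathcal N}
\newcommand{\R}{\mathbb R}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fg}{\mathfrak g}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Riesz transform kernels on nilpotent Lie groups]
{Lower bound of Riesz transform kernels with the optimal exponent and commutators on nilpotent Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\G$ be a simply connected nilpotent Lie group, not necessarily stratified, and let $\Delta=\sum_{j=1}^nX_j^2$ be a sub-Laplacian on $\G$. We estimate the proportion of a ball on which the kernel of the Riesz transform $\sum_j\xi_jX_j(-\Delta)^{-1/2}$ is less than $\eps$ times its natural size. For $\xi$ outside a closed cone of codimension at least one, this proportion is $O(\eps\log(1/\eps))$ at all scales, and the exponent of $\eps$ is optimal. No direction is exceptional on free nilpotent groups or on H-type groups, and on the latter there is no logarithm. In an arbitrary direction we obtain $O(\eps^{1/m})$, with $m$ depending only on $n$ and the step. As applications, we prove the sector lower bound of Duong, Li, Li, Wick and Wu on sectors that fill almost the whole group, and we characterise the weak type $(1,1)$ of Riesz commutators on $\G$ and on its bounded measurable subsets.
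\end{abstract}

\maketitle

\section{Introduction and statement of main results}

Since the work of Coifman, Rochberg and Weiss \cite{CRW}, commutators
$$[b,T]f=b\,Tf-T(bf)$$
of singular integrals have been used to characterise function spaces. To recover information on $b$ from a bound for $[b,T]$, one has to know that the kernel of $T$ is not too small. On $\R^n$, $n\ge2$, the Riesz kernel $c_nx_j|x|^{-n-1}$ has three increasingly precise properties of this kind:

a) on some cone it has a fixed sign and size comparable to $|x|^{-n}$;

b) it is non-zero almost everywhere;

c) the directions in which its modulus is below $\eps|x|^{-n}$ form a set of measure comparable to $\eps$.

\smallskip
On a stratified Lie group there is in general no formula for the kernel $K_j$ of $R_j=X_j(-\Delta)^{-1/2}$. A lower bound on pairs of balls was found by Duong, H.-Q. Li, J. Li and Wick \cite{DLLW}. Together with Wu, they then obtained property a). We quote their result in terms of the Carnot--Carath\'eodory distance $d$.

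\smallskip
\noindent{\bf Theorem A} (\cite[Theorem 1.1]{DLLWW}){\bf.} {\it Let $\G$ be stratified, of homogeneous dimension $Q$, and fix $j$. To each $g\in\G$ one can attach a ``twisted truncated sector'' $G$, lying at a fixed distance from $g$ and satisfying $|G\cap B(g,r)|\approx r^Q$ for large $r$, such that
$$|K_j(g_1,g_2)|,\ |K_j(g_2,g_1)|\gtrsim d(g_1,g_2)^{-Q},\qquad g_1\in B(g,1),\ g_2\in G,$$
and neither of the two kernels changes sign there.}

\smallskip
Chen, Duong, Li and Wu \cite{CDLW} refined the sector so that it occupies a fixed part of every large annulus. Lower bounds of type a) are also the basis of the two weight theory in \cite{DGKLWY}. None of these results controls the kernel outside the sector. Property b) was proved in \cite[Theorem 1.5]{DLLWW} for Heisenberg groups, and was used there and in \cite{FLL}. The paper \cite{DLLWW} leaves open b) on other stratified groups, and also asks about lower bounds on nilpotent groups that are not stratified.

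Our main purpose is to study the strongest property, c), and to do so without assuming a stratification. We then draw the consequences for sectors and for commutators.

Throughout, $\G$ is a connected, simply connected nilpotent Lie group of dimension at least $2$ and step at most $k$. The left-invariant vector fields $X_1,\dots,X_n$ generate its Lie algebra $\fg$, and $\Delta=\sum_jX_j^2$. When we call $\G$ stratified, it is understood that the $X_j$ form a basis of the first layer. Let $V(r)=|B(0,r)|$. For $X\in\fg$, let $K_X$ be the convolution kernel of $X(-\Delta)^{-1/2}$ on $\G\setminus\{0\}$. For $\xi\in\R^n$ we put
$$X_\xi=\sum_{j=1}^n\xi_jX_j,\qquad R_\xi=X_\xi(-\Delta)^{-1/2},\qquad K_\xi=K_{X_\xi}=\sum_{j=1}^n\xi_jK_j .$$
The quantity corresponding to c) is
$$\N_\xi(\eps)=\sup_{r>0}\frac1{V(r)}\Big|\Big\{g\in B(0,r):\ |K_\xi(g)|\le\frac{\eps}{V(r)}\Big\}\Big|.$$

Our first and main result gives the optimal exponent.

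\begin{theorem}\label{thm1}
There is a closed cone $\E\subset\R^n$ of Hausdorff dimension at most $n-1$ such that, for every $\xi\notin\E$,
\begin{equation}\label{main}
c_\xi\,\eps\le\N_\xi(\eps)\le C_\xi\,\eps\log\frac1\eps,\qquad 0<\eps\le\frac12 ,
\end{equation}
and at each zero of $K_\xi$ either the differential is non-zero or the Hessian is indefinite. Moreover:
\begin{itemize}
\item[(i)] the lower bound in \eqref{main} holds for all $\xi$;
\item[(ii)] if $\G$ is free nilpotent with free generators $X_1,\dots,X_n$, one can take $\E=\{0\}$;
\item[(iii)] if $\G$ is of H-type, then for every $\xi\ne0$ the differential of $K_\xi$ is non-zero at each zero of $K_\xi$, and $\N_\xi(\eps)\approx\eps$;
\item[(iv)] if $\G$ is a M\'etivier group, $\E$ can be chosen so that \eqref{main} holds without the logarithm.
\end{itemize}
\end{theorem}

An orthogonal change of $X_1,\dots,X_n$ does not alter $\Delta$. Hence \eqref{main} holds for $R_1,\dots,R_n$ simultaneously after any rotation from an open set of full measure. The proof rests on the fact that the horizontal divergence $\sum_jX_jK_j$ is strictly positive. We combine this with a smooth variant of Bertini's theorem, which shows that a generic $K_\xi$ has only regular zeros and saddles.

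The second result covers every direction, at the cost of a smaller exponent. Without dilations, the size of $K_X$ depends on the position of $X$ in $\fg$. Write $X_{[\alpha]}=[X_{\alpha_1},[X_{\alpha_2},\dots,X_{\alpha_l}]\dots]$ for a word $\alpha$ of length $|\alpha|=l$, and set
$$|X|_r=\inf\Big\{\Big(\sum_\alpha r^{2-2|\alpha|}c_\alpha^2\Big)^{1/2}:\ X=\sum_{1\le|\alpha|\le k}c_\alpha X_{[\alpha]}\Big\}.$$
This is a norm on $\fg$, non-increasing in $r$. On a stratified group $|X_\xi|_r=|\xi|$. In general, passing to $\fg/[\fg,\fg]$ shows that $\inf_r|X|_r>0$ when $X\notin[\fg,\fg]$.

\begin{theorem}\label{thm2}
There are $m\in\mathbb N$ and $C>0$, depending only on $n$ and $k$, with the following property. For every $X\in\fg\setminus\{0\}$, the kernel $K_X$ vanishes to order at most $m$ at each point of $\G\setminus\{0\}$, and for all $r,\eps>0$,
\begin{equation}\label{every}
\Big|\Big\{g\in B(0,r):\ |K_X(g)|\le\eps\frac{|X|_r}{V(r)}\Big\}\Big|\le C\eps^{1/m}V(r).
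\end{equation}
Also $|K_X(g)|\le C|X|_r/V(r)$ for $r/2\le d(0,g)<r$. In particular $K_X\ne0$ almost everywhere, and $\N_\xi(\eps)\le C_\xi\eps^{1/m}$ whenever $X_\xi\notin[\fg,\fg]$.
\end{theorem}

The point here is that the group and the sub-Laplacian are arbitrary, and that the constants depend on neither of them nor on the scale. To achieve this we place all the groups, at all scales, in one compact family of quotients of a free nilpotent group. We pass from the Riesz kernel to the heat kernel by a moment argument, which we borrow from work on the fractional Calder\'on problem \cite{GU,FGKU}.

Next we return to Theorem A. The sector can be replaced by a union of sectors omitting an arbitrarily small proportion $\theta$ of the directions, and we determine how the constant depends on $\theta$. We write $K_\xi(g,g')=K_\xi(g'^{-1}g)$.

\begin{theorem}\label{thm3}
Let $\G$ be stratified, of homogeneous dimension $Q$, and let $\xi\ne0$. There are $c,C>0$ such that the following holds. For $0<\theta\le1/2$ put
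$$\eps=\frac{c\,\theta}{\log(1/\theta)}\quad\text{if }\xi\notin\E,\qquad\quad\eps=c\,\theta^m\quad\text{if }\xi\in\E .$$
Then there is an open dilation-invariant set $\Gamma$ with $|\Gamma\cap B(0,1)|\ge(1-\theta)V(1)$ such that
\begin{equation}\label{sector}
|K_\xi(g_1,g_2)|,\ |K_\xi(g_2,g_1)|\ge\eps\,d(g_1,g_2)^{-Q}
\end{equation}
for all $g\in\G$, $r>0$, $g_1\in B(g,r)$ and $g_2\in g\Gamma\setminus B(g,Cr/\eps)$. Neither kernel changes sign while $g^{-1}g_2$ stays in one component of $\Gamma$. Conversely, such a set $\Gamma$ can exist only if $\eps\lesssim\theta$.

If $\xi\notin\E$ and $Z_\xi$ is the zero set of $K_\xi$, then in addition
\begin{equation}\label{pointwise}
|K_\xi(g)|\ge c\,\dist(g,Z_\xi)^2\qquad\text{whenever }d(0,g)=1,
\end{equation}
where $\dist$ is the Euclidean distance in exponential coordinates.
\end{theorem}

Finally we consider commutators. Weak type $(1,1)$ of $[b,R_j]$ is equivalent to $b\in L^\infty$ on $\R^n$ \cite{Ac} and on Heisenberg groups \cite[Theorem 1.6]{DLLWW}. Our bounds allow us to work on an arbitrary set $E$ of positive measure, which may miss any given sector. Let $\|[b,R_\xi]\|_E$ be the least $A\in[0,\infty]$ such that
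$$|\{g\in E:\ |[b,R_\xi]f(g)|>\lambda\}|\le A\lambda^{-1}\|f\|_{L^1}$$
for all $\lambda>0$ and all bounded, compactly supported $f$ vanishing outside $E$. Put $\osc_Eb=\inf_{c}\|b-c\|_{L^\infty(E)}$.

\begin{theorem}\label{thm4}
Let $X_\xi\notin[\fg,\fg]$ and $b\in L^1_{loc}(\G)$. If $E$ is a measurable subset of a ball $B$ and $|E|\ge\theta|B|>0$, then
$$\|[b,R_\xi]\|_E\lesssim\osc_Eb\lesssim\theta^{-1-m}\|[b,R_\xi]\|_E,$$
with constants independent of $b$, $E$, $B$ and $\theta$. If $\xi\notin\E$, then $\theta^{-1-m}$ can be replaced by $\theta^{-2}\log(2/\theta)$. In particular, $[b,R_\xi]$ is of weak type $(1,1)$ on $\G$ if and only if $b\in L^\infty(\G)$, and $\|[b,R_\xi]\|_\G\approx\osc_\G b$.
\end{theorem}

Two questions are not settled here. We do not know whether the logarithm in \eqref{main} is ever necessary. Nor do we know whether, on a general stratified group, the exponent $1$ persists for the non-zero $\xi\in\E$; for these we have only Theorem \ref{thm2}.

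Section 2 introduces the compact family of groups and the sublevel set estimates that we need. Theorems \ref{thm1} and \ref{thm2} are proved, independently of each other, in Sections 3 and 4. Section 5 treats the sectors and Section 6 the commutators.

\section{Preliminaries on nilpotent Lie groups $\G$}

We identify each group with its Lie algebra by the exponential map, so that Haar measure is Lebesgue measure, and we write $d(g)=d(0,g)$. The volume satisfies
\begin{equation}\label{vol}
2V(r)\le V(2r)\lesssim V(r).
\end{equation}
For the second inequality see \cite[Chapter IV]{VSC}. For the first, take $g$ with $d(g)=2r$. The balls $B(0,r)$ and $B(g,r)$ are disjoint, and they lie in the ball of radius $2r$ about the midpoint of a geodesic from $0$ to $g$.

Let $p_h$ be the convolution kernel of $e^{h\Delta}$. It is positive, and $p_h(g^{-1})=p_h(g)$. Away from the origin,
\begin{equation}\label{kernel}
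K_X=XI,\qquad I(g)=\frac1{\sqrt\pi}\int_0^\infty h^{-1/2}p_h(g)\,dh .
\end{equation}
The product $V(r)K_X$ does not depend on the normalisation of Haar measure.

As in \cite[Chapter IV]{VSC}, we lift to a free group. Let $\ff$ be the free nilpotent Lie algebra of step $k$ with generators $e_1,\dots,e_n$. We give it the Euclidean norm $|\cdot|$ defined as $|\cdot|_1$ above, with $e_j$ in place of $X_j$; its layers are then orthogonal. The corresponding group $F$ is stratified. Denote its dilations, distance, homogeneous dimension and heat kernel by $\delta_r$, $d_F$, $Q_0$ and $P_h$. The function $P_h$ is a Schwartz function, and
\begin{equation}\label{gauss}
|DP_h(x)|\le C_Dh^{-(Q_0+l)/2}e^{-c\,d_F(x)^2/h}
\end{equation}
for every left-invariant differential operator $D$ that is homogeneous of degree $l\ge0$; see \cite[Chapter 1]{FS} and \cite[Chapter IV]{VSC}.

Let $\mathcal I$ be the set of all ideals of $\ff$ of codimension at least $2$, graded or not. It is a closed subset of a finite union of Grassmannians, hence compact. For $\fa\in\mathcal I$, let $\G_\fa$ be the group with Lie algebra $\ff/\fa$, equipped with the images of $e_1,\dots,e_n$. Every $\G$ under consideration is of this form, and $\fa$ is dilation-invariant when $\G$ is stratified.

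We identify $\G_\fa$ with $\fa^\perp$, carrying its Lebesgue measure, so that the quotient map is the orthogonal projection $\pi_\fa$. A function on $\G_\fa$ is also regarded as a function on $\ff$ that is constant on the cosets $x+\fa$. A left-invariant field $Y\in\ff$ acts on such a function as $\pi_\fa Y$ does. Objects attached to $\G_\fa$ carry the index $\fa$. Horizontal curves lift to $F$, and $p^\fa_h$ is the push-forward of $P_h$. Since the push-forward commutes with right translations,
\begin{equation}\label{push}
d_\fa(x)=\inf_{y\in\fa}d_F(x+y),\qquad Dp_h^\fa(x)=\int_\fa(DP_h)(x+y)\,dy .
\end{equation}
Fix $0<\eta<M$ such that $\{|x|<\eta\}\subset\{d_F<1/2\}$ and $\{d_F<1\}\subset\{|x|<M\}$. By \eqref{push}, $C_0^{-1}\le V_\fa(1)\le C_0$ with $C_0=C_0(n,k)$, and
\begin{equation}\label{annulus}
x\in\fa^\perp,\quad \tfrac12\le d_\fa(x)<1\quad\Longrightarrow\quad\eta\le|x|<M .
\end{equation}
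We put
$$\Omega_\fa=\{x\in\ff:\ |x|\le M+1,\ |\pi_\fa x|\ge\eta\}.$$
The set $\{(\fa,x):\fa\in\mathcal I,\ x\in\Omega_\fa\}$ is compact.

The dilations of $F$ need not act on $\G_\fa$, but they act on the family. Put $\fa_r=\delta_{1/r}\fa$. Then $\delta_{1/r}$ induces an isomorphism $\G_\fa\to\G_{\fa_r}$, which divides distances by $r$ and multiplies measures by $J_r=V_{\fa_r}(1)/V_\fa(r)$. Hence
\begin{equation}\label{heatscale}
p^\fa_{r^2h}(x)=J_r\,p^{\fa_r}_h(\delta_{1/r}x).
\end{equation}
For $r\ge1$ the induced linear map $\ff/\fa\to\ff/\fa_r$ has norm at most $1/r$, so $J_r\le r^{-2}$.

\begin{lemma}\label{heat}
Let $D$ be as in \eqref{gauss}. For each $h>0$, $Dp_h^\fa(x)$ is continuous in $(\fa,x)\in\mathcal I\times\ff$. Uniformly in $\fa$ and $x$,
$$|Dp^\fa_h(x)|\le C_D\begin{cases}h^{-1-l/2},&h\ge1,\\ h^{-(Q_0+l)/2}e^{-c\,d_\fa(x)^2/(2h)},&0<h\le1.\end{cases}$$
\end{lemma}

\begin{proof}
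Locally in $\mathcal I$ one can choose an orthonormal basis of $\fa$ depending continuously on $\fa$. Continuity then follows from \eqref{push} by dominated convergence. The integrals of a rapidly decreasing function over all affine subspaces of $\ff$ are uniformly bounded. Thus $|Dp_1^\fa|\le C_D$, and \eqref{heatscale} gives the bound for $h\ge1$. For $h\le1$ and $y\in\fa$ we have
$$e^{-c\,d_F(x+y)^2/h}\le e^{-c\,d_\fa(x)^2/(2h)}\,e^{-c\,d_F(x+y)^2/2}.$$
The last factor is rapidly decreasing, so the remaining bound follows from \eqref{gauss} and \eqref{push}.
\end{proof}

Note that $d_\fa(x)$ is bounded below when $|\pi_\fa x|$ is, and that coordinate derivatives are combinations of left-invariant operators with polynomial coefficients. Lemma \ref{heat} therefore allows us to differentiate \eqref{kernel} under the integral sign, and shows that
\begin{equation}\label{cont}
K^\fa_Y(x)\text{ and all its $x$-derivatives are continuous in }(\fa,Y,x),\quad x\notin\fa.
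\end{equation}
By dominated convergence it also shows that $I(g)\to0$ as $g\to\infty$. Next let $Y\in\ff$ have image $X$ in $\ff/\fa$, and put $Y_r=r\delta_{1/r}Y$. From \eqref{heatscale} and the definition of $|X|_r$ we get
\begin{equation}\label{scale}
V_\fa(r)K_Y^\fa(x)=V_{\fa_r}(1)\,K^{\fa_r}_{Y_r}(\delta_{1/r}x),\qquad|\pi_{\fa_r}Y_r|=|X|_r .
\end{equation}
If $Y=\sum_j\xi_je_j$, then $Y_r=Y$.

\begin{lemma}\label{reduce}
Let $\G=\G_\fa$, let $X$ and $Y$ be as above, and let $r,t,\tau>0$. Suppose that
$$|\{x\in\Omega_{\fa_s}:\ |K^{\fa_s}_{Y_s}(x)|\le C_0t\}|\le\tau\qquad\text{for all }0<s\le r,$$
the measure being that of $\ff$. Then
$$|\{g\in B(0,r):\ V(r)|K_X(g)|\le t\}|\le C(n,k)\,\tau V(r).$$
\end{lemma}

\begin{proof}
Let $s=2^{-i}r$ with $i\ge0$. Consider the part of the last set where $s/2\le d(g)<s$, and let $S\subset\fa_s^\perp$ be its image in $\G_{\fa_s}$. Since $V(s)\le V(r)$, \eqref{scale} gives $|K_{Y_s}^{\fa_s}|\le C_0t$ on $S+\fa_s$. By \eqref{annulus}, $S+\{y\in\fa_s:|y|\le1\}\subset\Omega_{\fa_s}$. Hence $S$ has measure at most $C\tau$ in $\fa_s^\perp$. By \eqref{vol}, the part considered has measure at most $C'\tau V(s)\le C'\tau2^{-i}V(r)$. Now sum over $i$.
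\end{proof}

We shall use the sublevel form of van der Corput's lemma (see \cite{CCW}): if $u$ is real and $|u^{(l)}|\ge c>0$ on an interval, where $l\ge1$, then the subset where $|u|\le\eps$ has measure at most $C_l(\eps/c)^{1/l}$. A smooth function is \emph{flat} at a point if it vanishes there with all its derivatives. A zero is \emph{singular} if the differential vanishes there, and \emph{regular} otherwise.

\begin{lemma}\label{sublevel}
Let $T$ be a compact metric space and let $\Omega\subset T\times\R^N$ be compact. Let $f_t(x)$ be real-valued and smooth in $x$ on a neighbourhood of $\Omega$, with all $x$-derivatives jointly continuous. For $0<\eps\le1/2$ put
$$\mu(\eps)=\sup_{t\in T}|\{x:\ (t,x)\in\Omega,\ |f_t(x)|\le\eps\}|.$$
\begin{itemize}
\item[(a)] If $f_t$ is not flat at $x$ for any $(t,x)\in\Omega$, then the orders of vanishing on $\Omega$ are bounded by some $m\ge1$, and $\mu(\eps)\lesssim\eps^{1/m}$.
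\item[(b)] If the Hessian has rank at least $2$ at every singular zero in $\Omega$, then $\mu(\eps)\lesssim\eps\log(1/\eps)$.
\item[(c)] If that rank is always at least $3$, then $\mu(\eps)\lesssim\eps$.
\end{itemize}
\end{lemma}

\begin{proof}
By compactness it suffices to work near one point $(t_0,x_0)\in\Omega$ and with small $\eps$. We may assume $f_{t_0}(x_0)=0$. If the order of this zero is $l<\infty$, there is a direction $e$ such that $|\partial_e^lf_t(x)|\ge c$ near $(t_0,x_0)$. Van der Corput's lemma and Fubini's theorem give the local bound $C\eps^{1/l}$. This proves (a), and it handles the regular zeros in (b) and (c).

Suppose now that the zero is singular and the Hessian has rank at least $q$, where $q=2$ or $3$. Choose affine coordinates $x=(y,z)$, $y\in\R^q$, in which $S=\nabla_y^2f_{t_0}(x_0)$ is diagonal with entries $\pm1$. For $t$ near $t_0$ and $x$ in a small cube about $x_0$, we have $\|\nabla_y^2f_t-S\|\le1/2$ and $|\nabla_yf_t|\le1$. Fix $t$ and $z$, and write $u(y)=f_t(y,z)$. Then $\partial_iu$ is monotone in $y_i$, and
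$$|\nabla u(y)-\nabla u(y')|\ge\tfrac12|y-y'| .$$
In particular, $\{|\nabla u|\le\sigma\}$ has diameter at most $4\sigma$.

Consider the set $A_\sigma=\{|u|\le\eps,\ \sigma<|\nabla u|\le2\sigma\}$. At each of its points, $|\partial_iu|>\sigma/2$ for some $i$. On a line parallel to the $y_i$-axis this inequality defines at most two intervals, and in each of them the set $\{|u|\le\eps\}$ has length at most $4\eps/\sigma$. The projection of $A_\sigma$ along that axis has measure $O(\sigma^{q-1})$. Hence $|A_\sigma|\lesssim\eps\sigma^{q-2}$, and
$$|\{|u|\le\eps\}|\lesssim\eps^{q/2}+\sum_{j\ge0:\ 2^j\sqrt\eps\le1}\eps\,(2^j\sqrt\eps)^{q-2}.$$
This is $O(\eps\log(1/\eps))$ for $q=2$ and $O(\eps)$ for $q=3$. Integration in $z$ completes the proof.
\end{proof}

{\bf Notation:} Unless stated otherwise, the constants $c$, $C$ and those implicit in $\lesssim$ and $\approx$ may depend on $\G$, the fields $X_j$ and $\xi$. They never depend on $r$, $\eps$ or $\theta$.

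\section{Zeros of the kernel in a generic direction and proof of Theorem \ref{thm1}}

We begin with the positivity on which the proof is based.

\begin{lemma}\label{div}
At every $g\ne0$ we have $\sum_{j=1}^nX_jK_j(g)>0$. In particular, the differential of the map $(K_1,\dots,K_n)$ is nowhere zero on $\G\setminus\{0\}$.
\end{lemma}

\begin{proof}
By \eqref{kernel}, the heat equation and an integration by parts,
$$\sum_{j=1}^nX_jK_j(g)=\frac1{\sqrt\pi}\int_0^\infty h^{-1/2}\partial_hp_h(g)\,dh=\frac1{2\sqrt\pi}\int_0^\infty h^{-3/2}p_h(g)\,dh>0 .$$
The boundary terms vanish by Lemma \ref{heat}.
\end{proof}

Bertini's theorem says that a generic member of a linear system can be singular only at base points. We need a smooth version that also describes those singularities. It relies on the following form of Sard's theorem \cite[3.4.3]{Fe}: the critical values of a $C^\infty$ map from a manifold to $\R^n$ form a set of Hausdorff dimension at most $n-1$.

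\begin{proposition}\label{bertini}
Let $U\subset\R^N$ be open, let $v:U\to\R^n$ be smooth, and put $f_\xi=\langle v,\xi\rangle$. For all $\xi$ outside a set of Hausdorff dimension at most $n-1$, the following holds. If $x$ is a singular zero of $f_\xi$, then $v(x)=0$, and the Hessian of $f_\xi$ at $x$ has at least $q$ positive and at least $q$ negative eigenvalues, where $q=\rank Dv(x)$.
\end{proposition}

\begin{proof}
Let $\Phi=(\Phi_1,\dots,\Phi_L)$ be any smooth map on $U\times\R^n$. We claim that, for $\xi$ outside a set of dimension at most $n-1$,
\begin{equation}\label{onto}
\Phi(x,\xi)=0\quad\Longrightarrow\quad\text{the projection }\ker D\Phi(x,\xi)\to\R^n\text{ is onto.}
\end{equation}
For $A\subset\{1,\dots,L\}$, let $M_A$ be the set where the functions $\Phi_i$, $i\in A$, vanish and have linearly independent differentials. This is a manifold. Discard the critical values of the finitely many projections $M_A\to\R^n$. Given a zero $(x,\xi)$ of $\Phi$, choose $A$ so that the $d\Phi_i(x,\xi)$, $i\in A$, form a basis of the span of all the $d\Phi_i(x,\xi)$. Then $(x,\xi)\in M_A$, and the tangent space of $M_A$ there is $\ker D\Phi(x,\xi)$. The claim follows.

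Take $\xi$ for which \eqref{onto} holds for both of the maps
$$\Phi'(x,\xi)=(f_\xi(x),\nabla f_\xi(x)),\qquad\Phi''(x,\xi)=(v(x),\nabla f_\xi(x)).$$
Let $x$ be a singular zero of $f_\xi$, with Hessian $H$. By \eqref{onto} for $\Phi'$, for every $\zeta\in\R^n$ there is $w\in\R^N$ with $\langle\nabla f_\xi(x),w\rangle+\langle v(x),\zeta\rangle=0$. The first term is zero, so $v(x)=0$.

Now \eqref{onto} applies to $\Phi''$. For every $\zeta$ it gives $w$ with
$$Dv(x)w=0,\qquad Hw=-Dv(x)^{T}\zeta .$$
Let $u_1,\dots,u_q$ be a basis of the range of $Dv(x)^T$. We obtain $w_1,\dots,w_q\in\ker Dv(x)$ with $Hw_i=u_i$. That range is orthogonal to $\ker Dv(x)$, so $\langle Hw_i,w_j\rangle=0$ for all $i,j$. The $w_i$ are linearly independent modulo $\ker H$. Thus the non-degenerate form induced by $H$ on $\R^N/\ker H$ vanishes identically on a subspace of dimension $q$. Its positive and negative indices are therefore both at least $q$.
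\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
\emph{The exceptional cone and the upper bound.} Write $\G=\G_\fa$. In a homogeneous basis of $\ff$, the Pl\"ucker coordinates of $\fa_r$ are constant multiples of powers of $r$. Hence $\fa_r$ has limits $\fa_0,\fa_\infty\in\mathcal I$ as $r\to0$ and $r\to\infty$, and these limits are dilation-invariant. They correspond to the tangent and asymptotic cones of $\G$; compare \cite{Pa}. The set $\mathcal A=\{\fa_r:0\le r\le\infty\}$ is compact and invariant under dilations.

Let $\E$ be the set of $\xi$ such that, for some $\fb\in\mathcal A$, the kernel $K^\fb_\xi$ has a singular zero with semidefinite Hessian. It makes no difference here whether $K_\xi^\fb$ is viewed on $\G_\fb$ or on $\ff$. Clearly $\E$ is a cone. By \eqref{scale} and \eqref{annulus}, after changing $\fb$ within $\mathcal A$ we may require the zero to lie in $\Omega_\fb$. So $\E$ is closed, by \eqref{cont} and compactness.

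On the other hand, \eqref{scale} shows that it is enough to test the three ideals $\fb=\fa,\fa_0,\fa_\infty$ in the definition of $\E$. For each of them apply Proposition \ref{bertini} to $v=(K_1^\fb,\dots,K_n^\fb)$ on $\G_\fb\setminus\{0\}$. Lemma \ref{div} gives $q\ge1$. Therefore $\E$ has dimension at most $n-1$.

Let $\xi\notin\E$. At every singular zero of every $K_\xi^\fb$, $\fb\in\mathcal A$, the Hessian is indefinite, and so has rank at least $2$. Apply Lemma \ref{sublevel}(b) with $T=\mathcal A$, $f_\fb=K_\xi^\fb$ and $\Omega=\{(\fb,x):x\in\Omega_\fb\}$. Then Lemma \ref{reduce}, with $Y=\sum_j\xi_je_j$ and $t=\eps$, gives the upper bound in \eqref{main} for small $\eps$. For the other $\eps$ it follows from $\N_\xi\le1$.

\smallskip
\emph{Proof of} (i). We may assume $X=X_\xi\ne0$. Since $\dim\G\ge2$, there is $g_0$ such that the line $s\mapsto g_0\exp(sX)$ avoids the origin. Along this line $I$ is positive, tends to zero at both ends, and has derivative $K_X$. Hence there are $s_1<s_2$, $\eps_0>0$ and a compact neighbourhood $U$ of $g_0$ such that
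$$K_X(g\exp(s_1X))>\eps_0,\qquad K_X(g\exp(s_2X))<-\eps_0\qquad(g\in U).$$
We choose $U$ so small that the points $g\exp(sX)$, $g\in U$, $s\in[s_1,s_2]$, form a compact subset of $B(0,r)\setminus\{0\}$ for some $r$. On this set $XK_X$ is bounded. So, for $\eps\le\eps_0$ and $g\in U$, the set of $s\in[s_1,s_2]$ with $|K_X(g\exp(sX))|\le\eps$ has measure at least $c\eps$. Integrating over $U$ and using the right invariance of Haar measure, we find
$$c\eps|U|\le(s_2-s_1)\,|\{g\in B(0,r):\ |K_X(g)|\le\eps\}| .$$
Since $r$ is fixed and $\N_\xi$ is non-decreasing, (i) follows.

\smallskip
In the remaining parts $\G$ is stratified, so $\mathcal A=\{\fa\}$. The function $I$ is positive and homogeneous of degree $1-Q\ne0$. Differentiating along the dilations gives
\begin{equation}\label{euler}
dI(g)\ne0\qquad\text{for all }g\ne0 .
\end{equation}

\emph{Proof of} (ii). Each $O\in O(n)$ extends to an automorphism of $\G$ that preserves $\Delta$ and Haar measure, and hence $I$. Thus $K_{O\xi}\circ O=K_\xi$. So $\E$ is an $O(n)$-invariant cone of dimension less than $n$, and $\E=\{0\}$.

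\smallskip
\emph{Proof of} (iii). An H-type group, with its standard sub-Laplacian, has coordinates $(x,t)\in\R^n\times\R^{l}$ in which
$$X_\xi f=\langle\nabla_xf,\xi\rangle+\tfrac12\langle J(\nabla_tf)x,\xi\rangle .$$
Here $J(\lambda)$ is skew-symmetric and linear in $\lambda\in\R^l$, and $J(\lambda)^2=-|\lambda|^2\mathrm{Id}$. The heat kernel is radial in $x$ \cite{Ra}, and hence so is $I$. Therefore $\nabla_xI=Ax$, where the scalar $A$ and the vector $\lambda=\nabla_tI$ are smooth on $\G\setminus\{0\}$ and radial in $x$. It follows that
$$K_\xi=\langle x,w\rangle,\qquad w=A\xi-\tfrac12J(\lambda)\xi,\qquad|w|^2=\big(A^2+\tfrac14|\lambda|^2\big)|\xi|^2 .$$
By \eqref{euler}, $w$ never vanishes. Let $(x_0,t_0)$ be a zero of $K_\xi$ and put $w_0=w(x_0,t_0)$. Since $w_0\perp x_0$, the function $s\mapsto w(x_0+sw_0,t_0)$ is even. Consequently
$$\frac{d}{ds}\Big|_{s=0}K_\xi(x_0+sw_0,t_0)=|w_0|^2>0 .$$
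So there are no singular zeros, and Lemmas \ref{sublevel}(c) and \ref{reduce} give $\N_\xi(\eps)\lesssim\eps$.

\smallskip
\emph{Proof of} (iv). A M\'etivier group is a stratified group of step two, $\fg=V_1\oplus V_2$, such that $\lambda([\cdot,\cdot])$ is non-degenerate on $V_1$ for every $\lambda\in V_2^*\setminus\{0\}$. In particular $n$ is even. For $n=2$ this is the first Heisenberg group, which is covered by (iii).

Let $n\ge4$, and suppose that $v=(K_1,\dots,K_n)$ vanishes at $g$. By \eqref{euler}, the functional $\lambda(Z)=ZI(g)$ on $V_2$ is non-zero. Since
$$X_iK_j(g)-X_jK_i(g)=\lambda([X_i,X_j]),$$
the matrix $(X_iK_j(g))$ has rank at least $n/2\ge2$. So $q\ge2$ in Proposition \ref{bertini}, and the Hessians there have rank at least $4$. Add to $\E$ all $\xi$ for which $K_\xi$ has a singular zero with Hessian of rank at most $2$. As before, we obtain a closed cone of dimension at most $n-1$. Outside it, Lemmas \ref{sublevel}(c) and \ref{reduce} give $\N_\xi(\eps)\lesssim\eps$.
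\end{proof}

\section{Uniform lower bound in every direction and proof of Theorem \ref{thm2}}

\begin{proposition}\label{notflat}
Let $\fa\in\mathcal I$ and $Y,x\in\ff\setminus\fa$. Then $K^\fa_Y$ is not flat at $x$.
\end{proposition}

\begin{proof}
Suppose that it is flat, and put $\varphi(h)=Y^2p^\fa_h(x)$. We first show that $\varphi\equiv0$, adapting \cite[Section 2]{FGKU}.

Let $\widetilde\Delta$ be the right-invariant sub-Laplacian. It commutes with $Y$, and $\widetilde\Delta p^\fa_h=\partial_hp^\fa_h$ because $p^\fa_h$ is invariant under inversion. For every integer $l\ge0$, flatness gives
$$0=\sqrt\pi\,\widetilde\Delta^lYK_Y^\fa(x)=\int_0^\infty h^{-1/2}\varphi^{(l)}(h)\,dh=\prod_{i=1}^{l}\Big(i-\frac12\Big)\int_0^\infty h^{-1/2-l}\varphi(h)\,dh .$$
The integrations by parts are justified by Lemma \ref{heat}, since $\varphi^{(i)}(h)=Y^2\Delta^ip^\fa_h(x)$. Thus all moments of $\psi(s)=s^{-3/2}\varphi(1/s)$ on $(0,\infty)$ vanish. Lemma \ref{heat} also gives $|\psi(s)|\le Ce^{-cs}$, with constants depending on $x$ and $Y$. The Fourier transform of $\psi\chi_{(0,\infty)}$ is therefore holomorphic in a strip about the real axis and flat at $0$. Hence $\varphi\equiv0$.

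We now pass to large scales. Let $W_r=\pi_{\fa_r}Y_r/|\pi_{\fa_r}Y_r|$, which is defined because $Y\notin\fa$. By \eqref{heatscale}, the identity $\varphi(r^2)=0$ reads
$$W_r^2\,p_1^{\fa_r}(\delta_{1/r}x)=0 .$$
Along some sequence $r\to\infty$, the ideals $\fa_r$ converge to some $\fb\in\mathcal I$, and $W_r$ converges to a unit vector $W\in\fb^\perp$. Also $\delta_{1/r}x\to0$. By the continuity in Lemma \ref{heat}, $W^2p_1^\fb(0)=0$.

The semigroup property and the symmetry of the heat kernel give $p_1^\fb(g)=\int_{\G_\fb}p^\fb_{1/2}(z)p^\fb_{1/2}(zg)\,dz$. Consequently
$$0=W^2p_1^\fb(0)=\int_{\G_\fb}p^\fb_{1/2}\,W^2p^\fb_{1/2}=-\int_{\G_\fb}\big(Wp^\fb_{1/2}\big)^2 .$$
So $p^\fb_{1/2}$ is constant on the line $\R W$. This is impossible, since it is positive and tends to zero at infinity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Take
$$T=\{(\fb,W):\ \fb\in\mathcal I,\ W\in\fb^\perp,\ |W|=1\},\qquad f_{(\fb,W)}=K^\fb_W,$$
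and $\Omega=\{(\fb,W,x):(\fb,W)\in T,\ x\in\Omega_\fb\}$. These data depend only on $n$ and $k$. By \eqref{cont} and Proposition \ref{notflat}, Lemma \ref{sublevel}(a) applies. We obtain $m$ and $C$ such that, for all $(\fb,W)\in T$, the function $K_W^\fb$ is bounded by $C$ on $\Omega_\fb$, vanishes there to order at most $m$, and satisfies
\begin{equation}\label{unit}
|\{x\in\Omega_\fb:\ |K_W^\fb(x)|\le\eps\}|\le C\eps^{1/m}.
\end{equation}
As $\Omega_\fb$ is uniformly bounded, \eqref{unit} holds for all $\eps>0$.

Let $\G=\G_\fa$ and let $Y$ be a lift of $X$. With $W_s$ as in the previous proof,
$$K_{Y_s}^{\fa_s}=|X|_s\,K^{\fa_s}_{W_s},\qquad(\fa_s,W_s)\in T .$$
The upper bound for $K_X$ and the bound for its order of vanishing now follow from \eqref{scale} and \eqref{annulus}. Finally, $|X|_r\le|X|_s$ for $s\le r$. By \eqref{unit}, the hypothesis of Lemma \ref{reduce} holds with $t=\eps|X|_r$ and $\tau=C(C_0\eps)^{1/m}$. This gives \eqref{every}.
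\end{proof}

\section{Twisted truncated sectors and proof of Theorem \ref{thm3}}

In this section $\G$ is stratified and $K=K_\xi$. The kernel is homogeneous of degree $-Q$. It satisfies the Calder\'on--Zygmund estimate (see \cite[Chapter 1]{FS} and \cite[Section 3]{DLLWW})
\begin{equation}\label{cz}
|K(zu)-K(z)|+|K(uz)-K(z)|\lesssim\frac{d(u)}{d(z)^{Q+1}},\qquad d(z)\ge2d(u).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm3}]
Define the open, dilation-invariant set
$$\Gamma=\big\{z\ne0:\ \min(|K(z)|,|K(z^{-1})|)>2^{Q+1}\eps\,d(z)^{-Q}\big\}.$$
Its complement occupies the same proportion of $B(0,1)$ as of the annulus $\{1/2\le d<1\}$. Inversion preserves $d$ and the measure, so this proportion is at most $C'\N_\xi(C'\eps)$ for some $C'$. By Theorem \ref{thm1} or Theorem \ref{thm2}, it is at most $\theta$ if the constant $c$ in the definition of $\eps$ is small enough.

Let $g_1=gu$ and $g_2=gz$, where $d(u)<r$, $z\in\Gamma$ and $d(z)\ge Cr/\eps$. Then $K(g_1,g_2)=K(z^{-1}u)$ and $K(g_2,g_1)=K(u^{-1}z)$. If $C$ is large, \eqref{cz} shows that these numbers differ from $K(z^{-1})$ and $K(z)$, respectively, by at most $2^Q\eps\,d(z)^{-Q}$. Since $d(g_1,g_2)\ge d(z)/2$, we obtain \eqref{sector}. The two kernels have the signs of $K(z^{-1})$ and $K(z)$, which are constant on each component of $\Gamma$.

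Conversely, suppose that a set $\Gamma$ with the stated properties exists for some pair $\eps,\theta$. Taking $g_1=g$ and using homogeneity, we see that $|K|\ge\eps\,d^{-Q}$ on $\Gamma$. In particular $\eps\lesssim1$, and $|K|\ge\eps V(1)/V(r)$ on $\Gamma\cap B(0,r)$ for every $r$. Theorem \ref{thm1}(i) gives $\theta\ge\N_\xi(\eps V(1)/2)\gtrsim\eps$.

It remains to prove \eqref{pointwise}. By compactness, it suffices to do so near each zero $g_0$ on the unit sphere. If $g_0$ is regular, then $\dist(g,Z_\xi)\lesssim|K(g)|$ near $g_0$, which is stronger. Otherwise the Hessian is indefinite. Then there are unit vectors $w_\pm$ and $\kappa>0$ such that $\pm\partial_{w_\pm}^2K\ge2\kappa$ near $g_0$.

Let $g$ be close to $g_0$, with $K(g)>0$. Changing the sign of $w_-$ if necessary, we may assume $\partial_{w_-}K(g)\le0$. Then $K(g+sw_-)\le K(g)-\kappa s^2$ for $s$ in a fixed interval $[0,s_0]$. So $K$ has a zero within distance $(K(g)/\kappa)^{1/2}$ of $g$. If $K(g)<0$, we use $w_+$ in the same way.
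\end{proof}

\section{Weak type $(1,1)$ of the commutator $[b,R_\xi]$ and proof of Theorem \ref{thm4}}

\begin{proof}[Proof of Theorem \ref{thm4}]
The operator $R_\xi$ is of weak type $(1,1)$ on every Lie group of polynomial growth \cite{Al}. For any constant $c$,
$$[b,R_\xi]f=(b-c)R_\xi f-R_\xi((b-c)f).$$
This gives $\|[b,R_\xi]\|_E\lesssim\osc_Eb$, also when $E=\G$.

For the converse, let $\|[b,R_\xi]\|_E<A<\infty$. As in \cite{Ac}, we test on approximate point masses. Let $y\in E$ be a density point of $E$ and a Lebesgue point of $b$; by \eqref{vol}, almost every point of $E$ is of this kind. Put $E_i=E\cap B(y,1/i)$ and $f_i=|E_i|^{-1}\chi_{E_i}$. Since $K_\xi$ is continuous away from the origin,
$$[b,R_\xi]f_i(g)\to K_\xi(g,y)(b(g)-b(y))$$
for almost every $g$. By Fatou's lemma,
\begin{equation}\label{point}
|\{g\in E:\ |K_\xi(g,y)|\,|b(g)-b(y)|>\lambda\}|\le A/\lambda .
\end{equation}

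Let $r$ be the radius of $B$, so that $E\subset B(y,2r)$. Take $\eps=c\theta^m$, or $\eps=c\theta/\log(2/\theta)$ if $\xi\notin\E$. For small $c$, Theorems \ref{thm1} and \ref{thm2} and \eqref{vol} give $\N_\xi(\eps)V(2r)\le|E|/5$. Thus $|K_\xi(g,y)|>\eps/V(2r)$ for all $g\in E$ outside a set of measure at most $|E|/5$. Combining this with \eqref{point} for $\lambda=5A/|E|$, we find that
$$|b(g)-b(y)|\le\frac{5A\,V(2r)}{\eps|E|}\lesssim\frac A{\eps\theta}$$
for all $g$ in a subset of $E$ of measure at least $3|E|/5$.

The subsets belonging to two such points $y$ and $y'$ must intersect. Hence $|b(y)-b(y')|\lesssim A/(\eps\theta)$, and so $\osc_Eb\lesssim A/(\eps\theta)$, as required. The statement on $\G$ follows by taking $E=B=B(0,r)$ and letting $r\to\infty$.
\end{proof}

The power $\theta^{-2}$ cannot be improved in general. On $\R^n$, let $Q_1,Q_2\subset\R^{n-1}$ be unit cubes at distance $1$ from each other. Take $E=(Q_1\cup Q_2)\times(0,\theta)$ and $b=\chi_{Q_1\times(0,\theta)}$. On $E$, the commutator $[b,R_n]$ involves only the interaction between the two pieces, where the kernel is $O(\theta)$. Since $|E|=2\theta$, we have $\|[b,R_n]\|_E\lesssim\theta^2$, whereas $\osc_Eb=1/2$.

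\end{document}
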